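# A Sharp Order–Time Law for Measuring Purity by Neutron Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrons couple to a magnet through vertices that are linear in its spins. If the sample conserves $S^z$, at least $N/2$ vertices per sample are known to be needed to determine the purity of $N$ spins. We remove the symmetry assumption and find the threshold that replaces this bound. When scattering can occur at $L$ times, with $1\ll\log L\ll N$, the least sufficient order over all sample dynamics is $(1+o(1))N/\log_2L$. At any smaller fixed fraction of this order, some pure state is indistinguishable from the infinite-temperature state, even with exponentially many copies and unlimited quantum memory. At the threshold, a static three-spin Hamiltonian permits an exact swap test without postselection. The obstruction extends to finite temperature and, at bounded integrated coupling, to the untruncated scattering evolution. We also show that $\lceil N/2\rceil+4$ collisions suffice for a suitable $S^z$-conserving Hamiltonian.

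---

Neutron spectroscopy can certify entanglement in a quantum magnet through its response functions [1]. The purity $\operatorname{tr}\rho^2$ is harder to reach. It is the expectation value of the operator $\mathcal S$ that swaps two copies of the whole sample [2], whereas each magnetic vertex acts on one spin. How many vertices does a purity measurement require?

Landry, Cheng, Pajerowski, Turner, and Li gave a first answer by treating scattering as a quantum instrument [3]. For $S^z$-conserving dynamics, they showed that histories with $k<N/2$ vertices per sample cannot separate a cat state from a mixture of purity $1/2$. They also gave a purity protocol for one spin. Their theorem leaves open symmetry-breaking dynamics, sample control, and the higher orders of the scattering series. It also leaves open which order suffices for many spins.

Several other lines of work bear on this question. Controlled probes reach more correlators than response theory does [4]. Lower bounds for purity and overlap estimation are known when quantum memory or communication is limited and each copy can be measured arbitrarily [5]. Here memory is unlimited and the coupling to each copy is restricted. Typicality explains why a random pure state reproduces given thermal observables [6], and related bounds describe the equilibration of multitime statistics [7]. The closest mathematical precedent is the theorem of Ma, Tan, and Wright that Haar-random codes approximately attain the quantum Hamming bound [8]. It requires trace-orthogonal unitaries, and vertices at different times generally are not orthogonal.

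In this Letter we prove an obstruction for arbitrary histories and arbitrary mixed states. We then construct a protocol that meets it, including the leading constant. The mechanism on both sides is that a vertex carries information in its arrival time. Sample dynamics can exploit this to bring the required order far below $N/2$, but only by a factor logarithmic in the number of resolvable times.

*Scattering histories without symmetry.—*A sample consists of $N$ spins $1/2$, with dimension $d=2^N$ and single-spin Pauli operators $\sigma_\alpha$, $\alpha=1,\dots,3N$. We set $\hbar=1$ and take $\log$ to base two. A history with $k$ vertices acts on the sample as the unitary

$$
A_h=\sigma_{\alpha_k}(t_k)\cdots\sigma_{\alpha_1}(t_1), \tag{1}
$$

where the time dependence comes from the sample's own dynamics, including any prescribed drive. Expand each detection amplitude in histories, as in Ref. [3]. For any number of independent samples, the probabilities then depend on the states only through the overlaps $\operatorname{tr}(A_{h'}^\dagger A_h\rho)$. Counting these overlaps gives a first limit that needs no conservation law.

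*Counting lemma.* Let $\rho$ be any state, and consider histories with at most $k\ge1$ vertices.

(i) Suppose the vertices occur at $L$ fixed times, with $k\le NL$. For any dynamics, there is a state with exactly the overlaps of $\rho$ and rank at most

$$
D=\sum_{w=0}^k3^w\binom{NL}{w}\le\left(\frac{3eNL}{k}\right)^k. \tag{2}
$$

(ii) Suppose the vertices occur anywhere in $[0,T]$, and the Hamiltonian $H$ is static with spectral width at most $W>0$. For every integer $n\ge2eWT$, some state of rank at most $(3Nn+1)^k$ reproduces all overlaps to within $8k\,2^{-n}$.

*Proof.* We use the rank reduction of Barvinok and Pataki [9]. In case (i) there are at most $D$ operators $A_h$ up to phase. Fixing their overlaps imposes at most $D^2$ real linear constraints, including normalization. Take an extreme point of the compact convex set of states satisfying them. If its rank exceeded $D$, a nonzero Hermitian operator on its support would satisfy the homogeneous constraints. Adding and subtracting a small multiple of that operator would contradict extremality.

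In case (ii), replace each $\sigma_\alpha(t)$ by its Taylor polynomial of degree $n-1$. The error in norm is at most $(WT)^n/n!\le2^{-n}$. The modified histories lie in a space of dimension at most $(3Nn+1)^k$, to which the same reduction applies. For each of the two states, the replacement changes an overlap by at most $(1+2^{-n})^{2k}-1$. This is at most $4k2^{-n}$ when $2k2^{-n}\le1$, and the claim is trivial otherwise. $\square$

Taking $\rho=\mathbb 1/d$ in (i) shows that purity is undetermined whenever $D<2^N$, however the histories are interfered. The substitute state may still be highly mixed. To make it pure, we use the normalization of the scattering amplitudes.

*The cost of an instrument.—*Single out one sample and call everything else the apparatus. The apparatus includes the probes, their quantum memory, and all other copies. By purifying it and deferring measurements, we may assume that it starts in a pure state $|\chi\rangle$ and that the joint evolution $U$ is unitary. We work in the interaction picture. The final measurement acts only on the probes and memory.

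Let $\mu$ be a probability measure on sample unitaries $A_h$. An experiment has *cost* $\Lambda$ and *remainder* $\zeta$ relative to $\mu$ if

$$
U|\phi\rangle|\chi\rangle=\int d\mu(h)\,A_h|\phi\rangle|f_h\rangle+R|\phi\rangle,\qquad
\int d\mu\,\|f_h\|^2\le\Lambda,\qquad \|R\|\le\zeta \tag{3}
$$

for all sample vectors $|\phi\rangle$. We require such a representation for each copy, whatever the states of the other copies. A related constraint on expansion coefficients appears in approximate error correction [10]. We evaluate the cost for three classes of experiment. In each class, $\mu$ is independent of the probe protocol.

(a) *Pulsed scattering with arbitrary dynamics.* At each of $L$ fixed times, the sample and apparatus undergo a unitary $\sum_PP\otimes O_P$, where $P$ runs over Pauli strings. Between these times they evolve separately. Each sequence $h=(P_1,\dots,P_L)$ is accompanied by an apparatus vector $v_h$. The experiment has order $k$ if $v_h=0$ whenever the total Pauli weight exceeds $k$.

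Unitarity and Pauli orthogonality give $\sum_PO_P^\dagger O_P=\mathbb 1$ at each time, so $\sum_h\|v_h\|^2=1$. Take $\mu$ uniform on the $D$ allowed sequences and $f_h=Dv_h$. Then

$$
\Lambda=D,\qquad\zeta=0. \tag{4}
$$

(b) *Collisions at arbitrary times.* Let $H$ be static with spectral width at most $W$. A collision is a unitary $\sum_{\alpha=0}^{3N}\sigma_\alpha\otimes O_\alpha$, with $\sigma_0=\mathbb 1$. Its arrival time is an apparatus observable $\hat\tau$ that commutes with the $O_\alpha$ and has spectrum in $[0,T]$. In the interaction picture the collision is $\sum_\alpha\sigma_\alpha(\hat\tau)O_\alpha$. If $U$ is a product of $k$ collisions and any apparatus unitaries, then

$$
\Lambda=[(3N+1)(2WT+5)]^k,\qquad\zeta=0. \tag{5}
$$

To see this, use the de la Vallée Poussin kernel $K(s)=(\cos Ws-\cos2Ws)/(\pi Ws^2)$. Its Fourier transform equals one on $[-W,W]$, so $\sigma_\alpha(t)=\int ds\,K(t-s)\sigma_\alpha(s)$ exactly. Put $\bar K(s)=\max_{0\le t\le T}|K(t-s)|$. The bound $|K(s)|\le\min\{3W/(2\pi),\,2/(\pi Ws^2)\}$ gives

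$$
\|K\|_1\le\frac{4\sqrt3}{\pi},\qquad \|\bar K\|_1\le\frac{3WT}{2\pi}+\frac{4\sqrt3}{\pi}.
$$

For each collision, draw $\alpha$ uniformly and $s$ with density $\bar K/\|\bar K\|_1$. Since $\sum_\alpha O_\alpha^\dagger O_\alpha=\mathbb 1$, the collision multiplies the cost by at most

$$
(3N+1)\|\bar K\|_1\max_{0\le t\le T}\int ds\,\frac{K(t-s)^2}{\bar K(s)}\le(3N+1)\|\bar K\|_1\|K\|_1 .
$$

Finally, $\|\bar K\|_1\|K\|_1\le2WT+5$.

(c) *Continuous coupling to all orders.* Allow arbitrary sample dynamics and an interaction $V(t)=\sum_{\alpha\ge1}\sigma_\alpha\otimes O_\alpha(t)$ with $\|V(t)\|\le v$ on $[0,T]$. Write $G=vT$. For every integer $k\ge2eG$, the full evolution has

$$
\Lambda=(5N)^k,\qquad\zeta=2^{-k}. \tag{6}
$$

Indeed, the normalized sample trace of $V^2$ gives $\sum_\alpha O_\alpha^2\le v^2$. The Dyson histories of order $n$ have total volume $(3NT)^n/n!$. Their squared apparatus amplitudes integrate to at most $(v^2T)^n/n!$. Under the uniform measure, order $n$ therefore costs at most $x_n^2$, where $x_n=(\sqrt{3N}\,G)^n/n!$. Mixing the orders $n\le k$ with weights proportional to $x_n$ gives cost

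$$
\Big(\sum_{n\le k}x_n\Big)^2\le(3N)^ke^{2G}\le(5N)^k.
$$

The Dyson remainder of a unitary evolution has norm at most $G^{k+1}/(k+1)!\le2^{-k}$.

*Pure twins and a many-copy limit.—*The two states compared in Ref. [3] have the same populations and differ in their coherences. Every sufficiently mixed state has a pure partner of this kind, which we call its twin.

*Pure-twin theorem.* Fix $\mu$, $\Lambda$, and a state with spectral decomposition $\rho=\sum_i\lambda_i|i\rangle\langle i|$. There are signs $g_i=\pm1$ for which $|\psi\rangle=\sum_ig_i\sqrt{\lambda_i}|i\rangle$ has the following property. In every experiment on $M$ copies with cost $\Lambda$ and remainder $\zeta$, the outcome distributions for $|\psi\rangle\langle\psi|^{\otimes M}$ and $\rho^{\otimes M}$ differ in total variation by at most

$$
M\left(45N\sqrt{\Lambda\|\rho\|}+5\zeta\right). \tag{7}
$$

*Proof.* Put $\eta=\Lambda\|\rho\|$ and $\epsilon=45N\sqrt\eta$. We may assume $\epsilon,\zeta\le1$, and hence $\eta\le1$. For $c\in L^2(\mu)$, write $A_c=\int d\mu\,c(h)A_h$ and introduce the inner product

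$$
(c,c')=\operatorname{tr}(A_c^\dagger A_{c'}\rho)+\Lambda^{-1}\int d\mu\,\bar c\,c'. \tag{8}
$$

The second term will take the place of orthogonality between histories. We first find signs such that

$$
\left|\langle\psi|A_c^\dagger A_c|\psi\rangle-\operatorname{tr}(A_c^\dagger A_c\rho)\right|\le\epsilon\,(c,c)\quad\text{for all }c. \tag{9}
$$

It suffices to treat the orthogonal complement, in the inner product (8), of the kernel of $c\mapsto A_c$. Let $c_1,\dots,c_n$ be an orthonormal basis of this complement, so $n\le d^2$. Set $F_a=A_{c_a}$ and $E_a=F_a\sqrt\rho$.

The map $z\mapsto\sum_az_ac_a$ from $\mathbb C^n$ to $L^2(\mu)$ has norm at most $\sqrt\Lambda$, and so does its adjoint. For all sample vectors $x$ and $y$, therefore,

$$
\sum_a|\langle x|F_a|y\rangle|^2\le\Lambda\int d\mu\,|\langle x|A_h|y\rangle|^2 .
$$

Sum $x$ or $y$ over an orthonormal basis. Because each $A_h$ is unitary, this gives $\sum_aF_a^\dagger F_a\le\Lambda$ and $\sum_aF_aF_a^\dagger\le\Lambda$. Consequently,

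$$
\sum_aE_a^\dagger E_a\le\eta,\qquad\sum_aE_aE_a^\dagger\le\eta,\qquad\Big\|\sum_az_aE_a\Big\|_2\le|z|. \tag{10}
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and the last bound comes from the first term of Eq. (8).

Define $n\times n$ matrices by $(Q_{ij})_{ab}=\langle i|E_a^\dagger E_b|j\rangle$. For $c=\sum_az_ac_a$, the left side of Eq. (9) is $|z^\dagger Yz|$, where

$$
Y=\sum_{i\ne j}g_ig_jQ_{ij}.
$$

We choose the signs independently and uniformly, and bound $\mathbb E\|Y\|$ by decoupling and an iterated Khintchine inequality, a standard method [11].

If $I$ is a uniformly random set of indices, then $Y=4\,\mathbb E_I\sum_{i\in I,j\notin I}g_ig_jQ_{ij}$. For fixed $I$, the signs $g_j$ may be replaced by independent copies $g_j'$. The resulting sum is the conditional mean of $Y'=\sum_{i,j}g_ig_j'Q_{ij}$ given $(g_i)_{i\in I}$ and $(g'_j)_{j\notin I}$. Jensen's inequality gives $\mathbb E\|Y\|\le4\,\mathbb E\|Y'\|$.

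For fixed $n_1\times n_2$ matrices $\Gamma_i$, the matrix Khintchine inequality [12] states that

$$
\mathbb E\Big\|\sum_ig_i\Gamma_i\Big\|\le\sqrt{2\ln(n_1+n_2)}\,\max\Big\{\Big\|\sum_i\Gamma_i\Gamma_i^\dagger\Big\|^{1/2},\Big\|\sum_i\Gamma_i^\dagger\Gamma_i\Big\|^{1/2}\Big\}.
$$

The two entries of the maximum are the norms of the block row and block column formed from the $\Gamma_i$. Apply the inequality in $g$, bound the maximum by the sum, and apply it in $g'$ to both terms. This yields

$$
\mathbb E\|Y'\|\le4\ln(2d^3)\,\gamma .
$$

Here $\gamma$ is the largest norm among four matrices with entries $(Q_{ij})_{ab}$. In all four, $a$ is a row index and $b$ a column index, while each of $i$ and $j$ may be either. Equation (10) bounds them as follows.

1. With rows $(a,i)$ and columns $(b,j)$, the matrix has blocks $E_a^\dagger E_b$. Its norm is $\|\sum_aE_aE_a^\dagger\|\le\eta$.

2. With rows $(a,j)$ and columns $(b,i)$, the norm is the supremum of $|\sum_{a,b}\langle E_aw_b|E_bu_a\rangle|$ over $\sum_a\|u_a\|^2=\sum_b\|w_b\|^2=1$. By Cauchy–Schwarz, this is at most $(\sum_{a,b}\|E_aw_b\|^2)^{1/2}(\sum_{a,b}\|E_bu_a\|^2)^{1/2}\le\eta$.

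3. With rows $(a,i,j)$, the image of $z$ has squared norm $\sum_a\|E_a^\dagger\sum_bz_bE_b\|_2^2\le\eta|z|^2$. The norm is at most $\sqrt\eta$.

4. With columns $(b,i,j)$, the matrix is the adjoint of the previous one, up to relabeling.

Thus $\gamma\le\sqrt\eta$ and $\mathbb E\|Y\|\le16(3N+1)(\ln2)\sqrt\eta\le\epsilon$. Some choice of signs therefore satisfies Eq. (9).

Now consider one copy in an experiment of the form (3), and first omit $R$. Let $|e\rangle$ be an eigenbasis of the difference between the two final apparatus operators, and put $c_e(h)=\langle e|f_h\rangle$. Applying Eq. (9) to each $c_e$ bounds the trace norm of this difference by

$$
\epsilon\sum_e(c_e,c_e)\le\epsilon\,[(1+\zeta)^2+1].
$$

Restoring $R$ changes each output by at most $\zeta(2+\zeta)$ in trace norm. The trace distance between the true outputs is therefore at most $\epsilon+5\zeta$.

Finally, replace the $M$ copies one at a time. At each step the other copies belong to the apparatus. Some of them are in the state $\psi$, which is allowed because Eq. (9) holds for all $c$ simultaneously. The triangle inequality gives Eq. (7). $\square$

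The theorem compares $\log\Lambda$ with the min-entropy $S_\infty=-\log\|\rho\|$. Suppose $S_\infty$ is extensive and $\log\Lambda\le(1-\delta)S_\infty$ for a fixed $\delta>0$. Classes (a) and (b) then need exponentially many copies to distinguish the twin with constant bias, even if the probe protocol is designed with knowledge of $\psi$.

In class (c), take $k=\lfloor(1-\delta)S_\infty/\log(5N)\rfloor$. The untruncated evolution then needs $2^{\Omega(N/\log N)}$ copies whenever $G\le k/(2e)$. This is within a factor $O(\log N)$ of the coupling $G=O(N)$ that transfers every spin to a probe.

The condition on $\Lambda\|\rho\|$ cannot be improved in its exponent. Take $L=1$, and let the apparatus coherently select one of the $D$ allowed Pauli strings with equal amplitudes. Its output is maximally mixed on $D$ dimensions when $\rho=\mathbb 1/d$, and has rank at most $d$ for any pure sample. The trace distance is at least $1-d/D$. For frozen spins, twins of $\mathbb 1/d$ thus disappear at the quantum Hamming threshold $k/N\simeq0.189$. Their existence below that threshold, in this special case, also follows from Ref. [8].

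The twin depends on the prescribed dynamics. Allowing a fixed list of drives multiplies $\Lambda$ by the length of the list, as one sees by averaging their measures. The twin is generally not stationary, so the theorem does not restrict inferences that assume thermal equilibrium.

*Many-body access through mediated exchange.—*Divide the spins into two sets, and let $\mathcal S_0$ and $\mathcal S_1$ swap these sets between samples $A$ and $B$. Apply $\mathcal S_a$ in arm $a$ of a balanced interferometer. Recombination gives the Kraus operators $(\mathcal S_0\pm\mathcal S_1)/2$, with effects

$$
\tfrac14(\mathcal S_0\pm\mathcal S_1)^2=\tfrac12(\mathbb 1\pm\mathcal S). \tag{11}
$$

The outcome $\pm1$ has mean $\operatorname{tr}(\rho_A\rho_B)$, although each arm need involve only half the spins. The same saving underlies quantum parity algorithms [13].

This observation nearly attains the bound of Ref. [3] within its own symmetry class. For $N\ge4$, reserve two control spins, with spin-up projectors $n_0$ and $n_1$. Split the other spins into two halves, each of size at most $\lceil N/2\rceil-1$. Let $H=n_0\Theta_0+n_1\Theta_1$, where $e^{-i\Theta_a}$ shifts half $a$ cyclically backward. Choosing $\Theta_a$ as a function of that permutation ensures $[H,S^z]=0$. Every collision will be the exchange $(\mathbb 1+\boldsymbol\sigma_{\rm n}\cdot\boldsymbol\sigma_j)/2$ between a neutron and one spin.

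First exchange the controls of both samples with spin-down neutrons, which freezes the samples. In arm $a$, one neutron then collides with $A_1,B_1,\dots,A_r,B_r,A_1$, where $1,\dots,r$ label half $a$. This restores the neutron's spin and swaps that half, up to a forward cyclic shift on $A$. Two collisions with a spin-up neutron raise control $a$ of sample $A$ for unit time and remove the shift. In arm $0$, also swap the stored control states within the apparatus. This realizes Eq. (11) deterministically with at most $\lceil N/2\rceil+4$ collisions per sample.

Without the symmetry, far fewer vertices suffice.

*Order–time theorem.* Let $N,L\to\infty$ with $\log L=o(N)$, and consider pulsed experiments with $L$ times.

(i) Fix $0<\delta<1$ and let $k\le(1-\delta)N/\log L$. For large $N$ and any sample dynamics, order-$k$ data from any number of copies fail to determine purity. Moreover, there is a pure state that every order-$k$ experiment on at most $2^{\delta N/3}$ copies distinguishes from $\mathbb 1/d$ with bias only $o(1)$.

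(ii) There is a static $N$-spin Hamiltonian with at most three-spin terms, and a two-copy experiment of order

$$
k=(1+o(1))\frac{N}{\log L}, \tag{12}
$$

whose outcome $\pm1$ has mean exactly $\operatorname{tr}(\rho_A\rho_B)$ for all $\rho_A$ and $\rho_B$. No runs are discarded.

The many-copy bound in (i) and the protocol in (ii) also hold for class (b), with $WT$ in place of $L$, provided $\log N\ll\log(WT)\ll N$.

*Proof.* Under the hypothesis of (i), Eq. (2) gives $\log D\le(1-\delta+o(1))N$. The counting lemma and the pure-twin theorem give the two claims. For class (b), use Eq. (5).

For (ii), we first construct a swap test for a group of spins that we call a module. Fix integers $m\ge1$ and $p\ge2$, and put $q=2^m$ and $r=p^2-1$. A module contains $4p-2$ control spins and $2r$ blocks of at most $m$ spins each. Each arm is assigned $r$ blocks.

For block $j$, with spins labeled $l=1,2,\dots$, define

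$$
Z_j=\pi\sum_l2^{-l}(1-\sigma_l^z),\qquad X_j=\pi\sum_l2^{-l}(1-\sigma_l^x). \tag{13}
$$

The eigenvalues of each operator are distinct multiples of $2\pi/q$ in $[0,2\pi)$. Hence $e^{-iqZ_j}=e^{-iqX_j}=\mathbb 1$. Evolving for a uniformly random integer time modulo $q$ completely dephases the block in the corresponding basis. The two dephasings, in either order, completely depolarize it.

The controls form two domain-wall counters [14], each of $2p-1$ spins. Counter value $u\in\{0,\dots,2p-1\}$ means that exactly the first $u$ spins are up. On these configurations the indicator of value $u$ is $\Delta_u=n_u-n_{u+1}$. Here $n_u$ projects onto spin $u$ being up, with the conventions $n_0=1$ and $n_{2p}=0$. We take

$$
H=\sum_{u,u'}\Delta_u\Delta'_{u'}H_{(u,u')}, \tag{14}
$$

where each $H_{(u,u')}$ is a sum of single-spin fields on the blocks. Thus $H$ has at most three-spin terms and conserves the counter values. A single spin flip moves the counters to a neighboring point of a $2p\times2p$ grid.

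This grid has a Hamiltonian cycle. Cut it into two paths with common endpoints, each with $2p^2=2r+2$ steps, and assign one path to each arm. Label an arm's blocks $1,\dots,r$. To the point at step $s$ of its path, assign the field $H_s$ given by

$$
H_{2j}=Z_j,\qquad H_{2j-1}=X_{j-1}+X_j, \tag{15}
$$

with $X_0=Z_0=X_{r+1}=Z_{r+1}=0$. The field vanishes at both endpoints, so the two assignments agree there.

At time zero, exchange the controls of each sample with neutrons prepared in the starting configuration. Divide the following time into $2r+2$ windows of length $q$. In window $s$, one spin flip advances the counters along the selected path. It occurs at time $(s-1)q+t$, where $t\in\{1,\dots,q\}$ is held in an apparatus register. During this window the blocks evolve by

$$
e^{-iH_s(q-t)}e^{-iH_{s-1}t}=e^{iH_st}e^{-iH_{s-1}t}.
$$

Each sample has two timing registers, $t$ for odd windows and $t'$ for even windows. By Eq. (15), windows $2j-1$ and $2j$ together apply $U_j\tilde U_{j-1}$, where

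$$
U_j=e^{iZ_jt'}e^{-iX_j(t'-t)},\qquad\tilde U_j=e^{-iX_j(t'-t)}e^{-iZ_jt}. \tag{16}
$$

If $(t,t')$ is uniform modulo $q$, so are $(t',t'-t)$ and $(t,t'-t)$. Averaging conjugation by $U_j$, or by $\tilde U_j^\dagger$, therefore completely depolarizes block $j$.

Let $C_j$ and $\tilde C_j$ apply $U_j$ and $\tilde U_j$ to block $j$ of both samples, each sample controlled by its own registers. Let $|+\rangle$ be the uniform superposition of all four registers, and let $\mathcal S^{(j)}$ swap block $j$ between the samples. The two isometries

$$
|\phi\rangle\mapsto C_j|+\rangle|\phi\rangle,\qquad|\phi\rangle\mapsto\tilde C_j^\dagger|+\rangle\,\mathcal S^{(j)}|\phi\rangle
$$

both give the completely depolarizing channel on the two blocks when the registers are traced out. By uniqueness of the Stinespring dilation, they differ by a unitary $\Omega_j$ on the registers alone. Hence

$$
\tilde C_j\Omega_jC_j\,|+\rangle|\phi\rangle=|+\rangle\,\mathcal S^{(j)}|\phi\rangle. \tag{17}
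$$

Start the registers in $|+\rangle$, and apply the selected arm's $\Omega_j$ after window $2j$. The complete sequence is

$$
\tilde C_r\,\Omega_r\,(C_r\tilde C_{r-1})\,\Omega_{r-1}\cdots(C_2\tilde C_1)\,\Omega_1\,C_1 .
$$

By Eq. (17), it swaps all $r$ blocks of that arm and restores the registers. Each intermediate pair of flips returns one block to the sample while extracting the next. This two-way use of an interaction is in the spirit of Harrow's catalytic simulation of a swap by two controlled-NOT gates [15].

In arm $0$, also swap the stored control states within the apparatus. Both arms end with the same counter configuration and the same register state. Recombining them realizes Eq. (11) for the module. The protocol uses $2p^2+4p-2$ vertices per sample and $2p^2q+1$ possible scattering times.

It remains to choose the parameters. Take $m=\lfloor\log(L/(3\log L))\rfloor$, and let $p\to\infty$ slowly enough that $p^2\le m$ and $p^2m=o(N)$. Then $2p^2q+1\le L$. Divide the spins as evenly as possible into $\nu=\lceil N/(2rm)\rceil$ modules. For large $N$, each has between $4p-2$ and $2rm$ spins, so the construction applies.

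Run all modules in parallel with separate apparatus registers, and multiply their outcomes. The product has mean $\operatorname{Tr}[(\rho_A\otimes\rho_B)\mathcal S]$, even when the states are entangled across modules, because $\mathcal S$ is the product of the module swaps. The order is

$$
k=\nu(2p^2+4p-2)=(1+o(1))N/m,
$$

which is Eq. (12).

This protocol also belongs to class (b). Each field in Eq. (14) has norm at most $4\pi$, so the total spectral width is at most $32\pi p^2\nu\le16\pi k\le16\pi N$. The duration is less than $L$. Choosing $L=\lfloor WT/(16\pi N)\rfloor$ and rescaling time proves the last assertion. $\square$

Estimating purity to additive error $\varepsilon$ with this protocol takes $O(\varepsilon^{-2})$ pairs of copies, independently of $N$. The construction assumes engineered long-range couplings, site-resolved collisions, and arbitrary operations on the probes. It establishes that the lower bound is optimal over Hamiltonians. A particular material may require a higher order.

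*Example: a crystal of Heisenberg dimers.—*Take $N/2$ uncoupled dimers with antiferromagnetic exchange $J$, so $W=NJ/2$. At inverse temperature $\beta=(\ln3)/J$, each dimer has the state

$$
\tfrac14\left(\mathbb 1-\tfrac13\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\right).
$$

This is the equal mixture of the six antiparallel product states along $x$, $y$, and $z$. The thermal state of the crystal is therefore fully separable, and $\|\rho\|=2^{-N/2}$.

For $N=10^{22}$, $J=1$ meV, and $T$ equal to one year, $(3N+1)(2WT+5)<2^{214}$. Allow $k=10^{19}$ collisions per sample at arbitrary, coherently superposed times. Equations (5) and (7) give a pure twin whose statistics on $M$ copies differ from the thermal ones by less than $M\,2^{-10^{21}}$. Its energy distribution is exactly thermal.

This twin is highly entangled. Exchanging $k$ spins with neutrons is itself an experiment of class (b). Any $k$ spins from distinct dimers therefore have a reduced state within $2^{-10^{21}}$ of maximally mixed. Since the twin is pure, these spins are almost maximally entangled with the rest of the crystal. The experiments in this class cannot tell that entanglement apart from the thermal fluctuations of a separable state.

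*Conclusion.—*The order needed to measure purity depends on what the sample dynamics is allowed to do. Over $S^z$-conserving Hamiltonians, it lies between the $N/2$ of Ref. [3] and $\lceil N/2\rceil+4$. Over all dynamics, it is $(1+o(1))N/\log L$, with $WT$ replacing $L$ for static Hamiltonians probed at arbitrary times. On one side of this threshold a pure state can imitate infinite temperature, and on the other an exact swap test becomes possible.

Two questions remain open. One is whether short-range Hamiltonians of real magnets approach the threshold. The other is whether the logarithmic gap in the all-orders coupling bound can be closed.
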